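\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pD}{{\partial D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}

\title{The first order correction to the transmission eigenvalues of a periodic scatterer: an explicit formula and the optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first order correction to the homogenized transmission eigenvalues of a scatterer with an $\e$-periodic refractive index, in every dimension $d\ge 2$. The scatterer is any bounded Lipschitz domain, the contrast is bounded, measurable and uniformly of one sign, and the eigenvalue may be complex or multiple. The correction is a boundary integral whose density is given by a problem on the period cell. For strictly convex scatterers it is independent of $\e$, and the density is positive almost everywhere unless the medium is homogeneous. For smooth media in smooth uniformly convex domains of dimension $d=2,3$ we prove that the remainder is $O(\e^{(d+1)/2})$, and that this order is optimal in every such domain.
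\end{abstract}

\section{Introduction}
A penetrable medium can be invisible to a suitably chosen incident wave only at special frequencies, which are described by its transmission eigenvalues. The real ones can be recovered from scattering data, so it is useful to know how they depend on the medium; see \cite{CCH}. If the medium occupies a bounded domain $D$ and has refractive index $n$, then $\tau\neq0$, the square of the wave number, is a transmission eigenvalue when there is a nonzero pair $w,v\in L^2(D)$ with
\begin{equation}\label{tep}
\Delta w+\tau n w=0,\qquad \Delta v+\tau v=0\quad\text{in }D,\qquad w-v\in H^2_0(D).
\end{equation}
The problem is not self-adjoint. When $n-1$ is uniformly of one sign its spectrum is discrete and contains infinitely many real points \cite{CGH}.

\medskip\noindent
We are concerned with the index $n_\e(x)=n(x/\e)$, where $n$ is periodic with mean $\bar n$. Cakoni, Haddar and Harris \cite{CHH} proved that the real eigenvalues converge, as $\e\to0$, to those of the constant index $\bar n$. Cakoni and Moskow \cite{CM} asked for the coefficient in
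\[
\tau_\e=\tau_0+\e\tau^{(1)}+o(\e).
\]
For a simple real eigenvalue in a smooth domain they gave an expansion with error $O(\e^2)$. Its first order coefficient still depends on $\e$, through a boundary corrector which solves a fourth order problem with oscillating coefficients and data. They showed that this coefficient is bounded and found its limit points for $d=1$. For $d\geq2$ they expected a unique limit when $\pD$ is smooth with no flat parts, and left open both its existence and its value.

The analogous question for $-\nabla\cdot a(x/\e)\nabla$ has a long history. On polygons with rational normals the correction depends on where the sides cut the period cell \cite{SV,MV}. For smooth coefficients in smooth uniformly convex domains, the boundary layer theory of G\'erard-Varet and Masmoudi \cite{GM} gives a unique correction. This was shown by Prange \cite{Pr}, and Zhuge \cite{Zh} obtained the remainder $O(\e^{\alpha})$ for all $\alpha<5/4$ if $d=2$ and all $\alpha<3/2$ if $d\geq3$. Recently Moskow \cite{Mo} characterized the boundary layer tail of that second order problem by a Riccati equation on the cell. In the direct scattering problem with index $n_\e$, the first order boundary corrector tends to zero on smooth domains without flat parts \cite{CGMP,CMP}. None of these results applies to \eqref{tep}.

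\medskip\noindent
Here we answer the question of \cite{CM}. For a simple eigenvalue $\tau_0$ with homogenized eigenfunctions $(w,v)$, Theorem \ref{main} gives
\begin{equation}\label{simple}
\tau_\e=\tau_0+\e\,\tau_0(\bar n-1)\,
\frac{\int_\pD \ell(\nu(x),x/\e)\,w^2\,d\sigma}{\int_D(\bar n w^2-v^2)\,dx}+o(\e)
\end{equation}
in any Lipschitz domain, with $n$ merely bounded. Multiple and defective eigenvalues are also covered. The function $\ell$ is defined by a cell problem. At an irrational normal $\nu$ it does not depend on its second argument, and it is comparable to a weighted sum of the squared Fourier coefficients of $n-\bar n$. So, in contrast with direct scattering, the first order effect does not average out along a curved boundary. For smooth $n$ and smooth uniformly convex $D$, Theorem \ref{sharp} improves $o(\e)$ to $O(\e^{3/2})$ if $d=2$ and to $O(\e^2)$ if $d\geq3$, and shows that these orders are optimal for $d=2,3$.

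Our starting point is a symmetric form of \eqref{tep}, in which the boundary layer enters only through the energy of a harmonic function. We describe that function with the lifting to the torus of \cite{GM}, in the coordinates used in \cite{Mo}. Each of its Fourier modes turns out to have an amplitude proportional to its own rate of decay. The slowly decaying modes therefore carry little energy, and no Diophantine condition is needed.

\section{Description of problem}
Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outward normal $\nu$, and let $\delta(x)=\operatorname{dist}(x,\pD)$. Let $Y=\R^d/\mathbb Z^d$, and let $n\in L^\infty(Y)$ be positive, with $n-1$ uniformly positive or uniformly negative. To treat both signs together we put
\[
c=\bar n-1,\qquad q=\frac{n-1}{\bar n-1}=\sum_{k\in2\pi\mathbb Z^d}q_ke^{ik\cdot y},
\]
so that $q_0=1$ and $0<q_-\le q\le q_+$ for some constants $q_\pm$. As in \cite{CM}, $\chi$ is the mean zero solution of $\Delta\chi=q-1$ on $Y$; it belongs to $C^1(Y)$. For periodic $b$ we write $b_\e(x)=b(x/\e)$. The norm of $L^2(D)$ is $\|\cdot\|$, and $\langle f,g\rangle=\int_Dfg\,dx$ is \emph{bilinear}. We often use Hardy's inequalities
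\[
\|\delta^{-1}f\|\le C\|\nabla f\|\quad(f\in H^1_0(D)),\qquad
\|\delta^{-2}U\|+\|\delta^{-1}\nabla U\|\le C\|\Delta U\|\quad(U\in H^2_0(D)).
\]

Let $\cH$ be the space of harmonic functions in $L^2(D)$ and $P$ the orthogonal projection onto it. Its orthogonal complement is $\Delta H^2_0(D)$. Since $Pq_\e\geq q_-$ on $\cH$, every $F\in L^2(D)$ has a unique splitting
\begin{equation}\label{split}
F=q_\e h+\Delta U,\qquad h\in\cH,\quad U\in H^2_0(D),\qquad\text{and}\qquad \|h\|\le q_-^{-1}\|PF\|.
\end{equation}
Denote by $h_\e[f]$ the function $h$ which belongs to $F=(q_\e-1)f$, and set
\[
B_\e f=(q_\e-1)(f-h_\e[f]).
\]
The operators $B_\e$ are uniformly bounded on $L^2(D)$, and
\begin{equation}\label{Bform}
\langle B_\e f,g\rangle=\int_D(q_\e-1)fg\,dx-E_\e(f,g),\qquad E_\e(f,g):=\int_Dq_\e\,h_\e[f]\,h_\e[g]\,dx .
\end{equation}

As in \cite{Sy}, we take $u=(w-v)/\tau$ as one of the unknowns in \eqref{tep}. Let $\bA_\e(\tau)$ be the operator from $H^2_0(D)\times L^2(D)$ to its dual given by the symmetric bilinear form
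\begin{equation}\label{form}
\int_D\Big[(n_\e-1)ww'+w(\Delta+\tau)u'+w'(\Delta+\tau)u-\tau u'(\Delta+\tau)u\Big]dx,
\end{equation}
with $n_0=\bar n$. The equation $\bA_\e(\tau)(u,w)=0$ reads
\[
(\Delta+\tau)u=-(n_\e-1)w,\qquad (\Delta+\tau)(w-\tau u)=0,
\]
which for $\tau\ne0$ is \eqref{tep}. By \eqref{split}, $\bA_\e(0)$ is invertible, and $\bA_\e(\tau)-\bA_\e(0)$ is compact. The eigenvalues are therefore isolated. We count them with their algebraic multiplicity as characteristic values of this analytic Fredholm family \cite{GS}, and \emph{simple} means multiplicity one.

To give a meaning to the boundary values of $w$ we use the following theorems of Dahlberg \cite{Da1,Da2}; see also \cite[Section 5]{JK}. If $h$ is harmonic in $D$ and $h^*$ is its nontangential maximal function, then
\begin{equation}\label{dahl}
\|h^*\|_{L^2(\pD)}\simeq\|h\|+\|\delta^{1/2}\nabla h\|.
\end{equation}
On the space $\cH_\partial$ where these norms are finite, the nontangential trace is an isomorphism onto $L^2(\pD)$, and it agrees with the usual trace for $h\in H^1(D)$. The constants depend only on the Lipschitz character and size of $D$. We set
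\[
Z=H^1_0(D)\oplus\cH_\partial .
\]
Then $H^1(D)\subset Z\subset L^2(D)$, and the trace is bounded from $Z$ to $L^2(\pD)$. Since $H^{1/2}(\pD)$ is dense in $L^2(\pD)$, the space $C^\infty(\overline D)$ is dense in $Z$.

\section{Operator asymptotics: the energy of the boundary layer}
In this section we find the leading term of $B_\e$. We fix a smooth function $\psi:\R\to[0,1]$ with $\psi(t)=0$ for $t\le1$ and $\psi(t)=1$ for $t\ge2$.

\subsection{The half space problem}
Near a boundary point with normal $\nu$ we use the variables $y=x/\e\in Y$ and $t=\delta/\e>0$. In these variables the leading part of $\e^2\Delta$ is $\cL_\nu=(\nabla_y-\nu\partial_t)\cdot(\nabla_y-\nu\partial_t)$. Put
\[
\mu_k=|k-(k\cdot\nu)\nu|,\qquad \lambda_k=\mu_k-ik\cdot\nu .
\]
On the Fourier mode $e^{ik\cdot y}$, $\cL_\nu$ acts as the formally self-adjoint operator $\cL_k=(\partial_t+\lambda_k)(\partial_t-\bar\lambda_k)$. Since $\mu_k+\mu_l\ge\mu_{k-l}$,
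\begin{equation}\label{denom}
|\lambda_k|=|k|,\qquad |\lambda_l+\bar\lambda_k|\ge\max\{|k-l|,\ \mu_k+\mu_l\}.
\end{equation}
Let $S_\nu$ be the closure in $Y$ of the hyperplane $\nu^\perp$, with its Haar probability measure. The integral of $e^{ik\cdot y}$ over $S_\nu$ is $1$ if $k\in\R\nu$ and $0$ otherwise. We call $\nu$ \emph{rational} if it is parallel to a nonzero integer vector. Then $S_\nu$ is a torus of dimension $d-1$; otherwise $S_\nu=Y$. For $z\in Y$ set
\[
\cM_{\nu,z}[G]=\int_0^\infty\!\!\int_{S_\nu}G(z+y-t\nu,t)\,dy\,dt .
\]
We define
\begin{equation}\label{ell}
K(\nu,z)=\sup_H\cM_{\nu,z}\big[2(q-1)H-qH^2\big],\qquad
\ell(\nu,z)=K(\nu,z)-\int_{S_\nu}\nu\cdot\nabla\chi(z+y)\,dy,
\end{equation}
where $H$ runs over the real valued finite sums $\sum_{\mu_k>0}g_ke^{ik\cdot y-\lambda_kt}$. A similar division into an energy and a cell average occurs for second order equations in \cite{MV}.

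\begin{lemma}\label{cell}
The function $\ell$ is bounded in terms of $d$ and $q_\pm$, and is continuous in $z$. If $q^\eta\to q$ in $L^2(Y)$, where the $q^\eta$ have mean one and the same bounds $q_\pm$, then the corresponding functions $\ell^\eta(\nu,\cdot)$ converge uniformly to $\ell(\nu,\cdot)$ for each $\nu$. If $\nu$ is irrational, then $\ell(\nu,z)=K(\nu,z)=:\ell(\nu)$ is independent of $z$, and
\begin{equation}\label{twosided}
\frac2{q_+}\sum_{k\ne0}\frac{\mu_k|q_k|^2}{|k|^2}\le\ell(\nu)\le\frac2{q_-}\sum_{k\ne0}\frac{\mu_k|q_k|^2}{|k|^2}.
\end{equation}
In particular $\ell(\nu)>0$ unless $n$ is constant.
\end{lemma}
\begin{proof}
The function
\begin{equation}\label{Fnu}
F_\nu=q-1-\cL_\nu\big(\psi(t)\chi(y)\big)
\end{equation}
is bounded and vanishes for $t\geq2$. Since $\cL_\nu H=0$, integration by parts gives $\cM_{\nu,z}[(q-1)H]=\cM_{\nu,z}[F_\nu H]$. Let $\Pi$ be the orthogonal projection of $L^2(S_\nu\times\R_+)$ onto the closed span of the functions $e^{ik\cdot y-\mu_kt}$ with $\mu_k>0$. Then
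\begin{equation}\label{Kproj}
K(\nu,z)=\big((\Pi q\Pi)^{-1}\Pi F_\nu,\Pi F_\nu\big)_{L^2(S_\nu\times\R_+)},
\end{equation}
where $q$ and $F_\nu$ are evaluated at $(z+y-t\nu,t)$ and the inverse is taken on the range of $\Pi$. This proves boundedness.

Let $z_\eta\to z$. Then $q^\eta(z_\eta+\cdot)\to q(z+\cdot)$ boundedly and in $L^2(Y)$, and the cell functions converge in $C^1$. For finite $T$, the image of the measure on $S_\nu\times(0,T)$ under $(y,t)\mapsto y-t\nu$ has a bounded density on $Y$. So in \eqref{Kproj} the data converge in norm, and the uniformly positive operators $\Pi q^\eta\Pi$ converge strongly, as do their inverses. Hence $\ell^\eta(\nu,z_\eta)\to\ell(\nu,z)$. This gives both continuity and uniform convergence.

If $\nu$ is irrational, $\cM_{\nu,z}$ is the integral over $Y\times\R_+$, and the last term in \eqref{ell} vanishes. The functions $\sqrt{2\mu_k}\,e^{ik\cdot y-\lambda_kt}$, $k\ne0$, are orthonormal there, and the coefficients of $F_\nu$ with respect to them are $\sqrt{2\mu_k}\,q_k/\bar\lambda_k$. Thus \eqref{twosided} follows from \eqref{Kproj}.
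\end{proof}

\noindent
For smooth $q$ the maximizer is found from a linear system which has no small divisors.

\begin{lemma}\label{profile}
Let $q\in C^\infty(Y)$. For each unit vector $\nu$ the system
\begin{equation}\label{system}
p_k+\sum_{l\ne0,k}\frac{2q_{k-l}\,\mu_l}{\lambda_l+\bar\lambda_k}\,p_l=\frac{2q_k}{\bar\lambda_k},\qquad k\neq0,
\end{equation}
has a unique rapidly decreasing solution. For every $s$ there are $J$ and $C$, depending only on $s,d,q_\pm$, such that
\begin{equation}\label{plip}
\|p_k\|_{C^{0,1}(\mathbb S^{d-1})}\le C\|q-1\|_{C^J}\|q\|_{C^J}^J\,|k|^{-s}.
\end{equation}
Put $g_k=\mu_kp_k$ and $H_\nu=\sum_{k\ne0}g_ke^{ik\cdot y-\lambda_kt}$. Then $K(\nu,z)=\cM_{\nu,z}[qH_\nu^2]$ for all $z$. Moreover, with $g_0=-1$,
\begin{equation}\label{W}
q-1-qH_\nu=-\sum_{k\ne l}q_{k-l}\,g_l\,e^{ik\cdot y}\phi_{kl}(t),\qquad
\phi_{kl}=e^{-\lambda_lt}-\frac{2\mu_k}{\lambda_l+\bar\lambda_k}e^{-\lambda_kt}.
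\end{equation}
\end{lemma}
\begin{proof}
Write \eqref{system} as $(I+Q\Lambda)p=b$. Here $\Lambda=\operatorname{diag}(\mu_k)$, $Q_{kl}=2q_{k-l}/(\lambda_l+\bar\lambda_k)$ for $k\ne l$, and $Q_{kk}=0$. Consider $T=I+\Lambda^{1/2}Q\Lambda^{1/2}$. On the indices with $\mu_k>0$ it is the matrix of multiplication by $q$ in the orthonormal system $\sqrt{2\mu_k}\,e^{ik\cdot y-\lambda_kt}$ of $L^2(Y\times\R_+)$. On the other indices it is the identity. Hence $q_-\le T\le q_+$. Also $|T_{kl}|\le|q_{k-l}|$ by \eqref{denom}.

A standard commutator argument (compare \cite{Ja}) shows that $T^{-1}$ is bounded in each of the norms $|a|_s=(\sum|k|^{2s}|a_k|^2)^{1/2}$, $s=0,1,\dots$ Indeed, for $s\geq1$ the bounded weights $\min(|k|,R)^s$ at two indices $k,l$ differ by at most $C|k-l|^s|l|^{s-1}$. Commuting them with $T$ and letting $R\to\infty$ gives
\[
q_-|a|_s\le|Ta|_s+C\Big(\sum_j|j|^s|q_j|\Big)|a|_{s-1},
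\]
and we use induction on $s$. Therefore $I+Q\Lambda$ is invertible on rapidly decreasing sequences. Its inverse is $I-Q\Lambda^{1/2}T^{-1}\Lambda^{1/2}$, which is bounded from $|\cdot|_{s+1}$ to $|\cdot|_s$ uniformly in $\nu$.

By \eqref{denom}, the Lipschitz norms in $\nu$ of $b_k$ and $(Q\Lambda)_{kl}$ are at most $C|q_k|$ and $C(|k|+|l|)^2|q_{k-l}|$. If primes refer to a second direction, then
\[
p-p'=(I+Q\Lambda)^{-1}\big(b-b'-(Q\Lambda-Q'\Lambda')p'\big),
\]
and \eqref{plip} follows. By uniqueness $p_{-k}=\bar p_k$, so $H_\nu$ is real.

Equation \eqref{system} gives $g_k=-2\mu_k\sum_{l\ne k}q_{k-l}g_l/(\lambda_l+\bar\lambda_k)$ for $k\ne0$. Comparing Fourier coefficients we obtain \eqref{W}. Note that
\begin{equation}\label{orth}
\int_0^\infty\phi_{kl}\,e^{-\bar\lambda_kt}\,dt=0\qquad\text{if }\mu_k>0 .
\end{equation}
Let $\mu_j>0$. The quantity $\cM_{\nu,z}[e^{i(k-j)\cdot y}\phi_{kl}e^{-\bar\lambda_jt}]$ vanishes unless $k-j\in\R\nu$. In that case $\mu_k=\mu_j$, and it is a multiple of the integral \eqref{orth}. Hence $\Pi qH_\nu=\Pi F_\nu$ in the notation of \eqref{Kproj}. The series for $H_\nu$ converges in $L^2(S_\nu\times\R_+)$, so $H_\nu$ lies in the range of $\Pi$. The formula for $K$ follows.
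\end{proof}

\subsection{Norm estimates}
We use a regularized distance similar to that of \cite{DFM},
\[
\rho(x)=c_d\Big(\int_{\R^d\setminus D}|x-\xi|^{-d-1}d\xi\Big)^{-1},
\]
with $c_d$ chosen so that $\rho=\delta$ for a half space. The exterior cone condition gives $\rho\simeq\delta$ and $|\nabla^j\rho|\le C_j\delta^{1-j}$. If $\pD$ has a tangent plane at $x_0$, dominated convergence shows that
\begin{equation}\label{blowup}
\e^{-1}\rho(x_0+\e\xi)\to-\xi\cdot\nu(x_0)\quad\text{in }C^\infty_{\rm loc}(\{\xi\cdot\nu(x_0)<0\}).
\end{equation}

\begin{lemma}\label{bound}
For $f,g\in Z$ we have $|\langle B_\e f,g\rangle|\le C\e\|q-1\|_\infty\|f\|_Z\|g\|_Z$, where $C$ depends only on $D$ and $q_\pm$. In particular $B_\e\to0$ in the weak operator topology of $L^2(D)$.
\end{lemma}
\begin{proof}
For later use we consider any periodic $b=\Delta\beta$, with $\beta$ periodic, such that $|b|\le1$, $|\nabla\beta|\le\eta$ and $|\beta|\le\eta^2$, where $0<\eta\le1$. Put $s=\e\eta$, $\psi_s=\psi(\rho/s)$ and $\vartheta=\min(1,s/\delta)$. For $f\in C^2(D)$,
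\begin{equation}\label{cut}
\big|b_\e f-\Delta(\e^2\beta_\e\psi_sf)\big|\le C\,1_{\{\rho\le2s\}}|f|+C\,1_{\{\rho\ge s\}}\big(s|\nabla f|+s^2|\Delta f|\big).
\end{equation}
Let $f,g\in\cH$. Interior estimates on Whitney cubes give $\|\vartheta\delta\nabla f\|\le C\|\vartheta f\|$. We also have $\Delta(fg)=2\nabla f\cdot\nabla g$ and
\[
\langle b_\e f,g\rangle=\int_D(1-\psi_s)b_\e fg+\e^2\int_D\beta_\e\Delta(\psi_sfg).
\]
Together with \eqref{cut} this gives
\begin{equation}\label{harm}
\|P(b_\e f)\|\le C\|\vartheta f\|,\qquad|\langle b_\e f,g\rangle|\le C\|\vartheta f\|\,\|\vartheta g\|\qquad(f,g\in\cH).
\end{equation}
If $f\in\cH_\partial$, then $\int_{\{\delta<r\}}|f|^2\le Cr\|f\|_Z^2$ for all $r$. A dyadic sum gives $\|\vartheta f\|\le Cs^{1/2}\|f\|_Z$.

If $f\in H^1_0(D)$, one integration by parts and Hardy's inequality give
\[
|\langle b_\e f,g\rangle|\le s\|\nabla(fg)\|_{L^1(D)}\le Cs\|\nabla f\|\big(\|g\|+\|\delta\nabla g\|\big).
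\]
The last factor is at most $C\|g\|$ for $g\in\cH$, and at most $C\|g\|_Z$ for $g\in Z$. Altogether,
\begin{equation}\label{Zest}
\|P(b_\e f)\|\le C(\e\eta)^{1/2}\|f\|_Z,\qquad|\langle b_\e f,g\rangle|\le C\e\eta\|f\|_Z\|g\|_Z\qquad(f,g\in Z).
\end{equation}
Now take $\eta=1$, let $b$ be a suitable multiple of $q-1$, and use \eqref{split} and \eqref{Bform}.
\end{proof}

\noindent
The next lemma allows us to smooth the coefficient. Let $q^\eta$ be the convolution of $q$ with a nonnegative, radial, compactly supported mollifier at scale $\eta\le1$. A superscript $\eta$ marks the objects built from $q^\eta$.

\begin{lemma}\label{moll}
There is $\gamma>0$, depending only on $D$ and $q_\pm$, such that for real $f\in C^2(\overline D)$
\[
|\langle(B_\e-B^\eta_\e)f,f\rangle|\le C\e\eta^\gamma\|f\|_{C^2}^2 .
\]
\end{lemma}
\begin{proof}
We first show that for small $\gamma\in(0,1/2)$ the splitting \eqref{split} satisfies
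\begin{equation}\label{weight}
\|\delta^{-\gamma}h\|\le C\|\delta^{-\gamma}F\|.
\end{equation}
We may take $F$ real. Let $\varpi=(\rho+r)^{-\gamma}$ with $r>0$. Then $|\nabla^j\varpi^{\pm1}|\le C\gamma\delta^{-j}\varpi^{\pm1}$ for $j=1,2$. By Hardy's inequality, multiplication by $\varpi^{\pm1}$ preserves $H^2_0(D)$, and
\[
\|\varpi^{\mp1}\Delta(\varpi^{\pm1}V)-\Delta V\|\le C\gamma\|\Delta V\|,\qquad V\in H^2_0(D).
\]
Take $V=\varpi U$. The identity $\langle h,\Delta(\varpi V)\rangle=0$ reads
\[
\int_Dq_\e^{-1}\big(\varpi F-\varpi\Delta(\varpi^{-1}V)\big)\,\varpi^{-1}\Delta(\varpi V)\,dx=0 .
\]
For small $\gamma$ it yields $\|\Delta V\|\le C\|\varpi F\|$, and hence $\|\varpi h\|\le C\|\varpi F\|$. Letting $r\to0$ proves \eqref{weight}.

Normalize $\|f\|_{C^2}=1$, and put $h=h_\e[f]$ and $h^\eta=h_\e^\eta[f]$. By \eqref{cut} with $s=\e$, the function $(q^\eta_\e-1)f$ agrees modulo $\Delta H^2_0(D)$ with a function bounded by $C1_{\{\rho\le2\e\}}+C\e$. So \eqref{weight}, applied to $q^\eta$, gives $\|\delta^{-\gamma}h^\eta\|\le C\e^{1/2-\gamma}$ uniformly in $\eta$.

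Let $\Theta$ be the fundamental solution of $\Delta$ minus its mollification at scale one. By the mean value property it has compact support, and it lies in $W^{1,1}$. We have $q-q^\eta=\Delta\beta$ with $\beta=\eta^{2-d}\Theta(\cdot/\eta)*q$. Thus \eqref{harm} and \eqref{Zest} apply to a fixed multiple of $q-q^\eta$. Since $Pq_\e(h-h^\eta)=P(q_\e-q_\e^\eta)(f-h^\eta)$ and $\vartheta\le(\e\eta/\delta)^\gamma$, we obtain
\[
\|h-h^\eta\|\le C(\e\eta)^{1/2}+C(\e\eta)^\gamma\|\delta^{-\gamma}h^\eta\|\le C\e^{1/2}\eta^\gamma .
\]
The lemma now follows from \eqref{Bform}, \eqref{Zest} and $E_\e(f,f)=\langle P(q_\e-1)f,h\rangle$.
\end{proof}

\noindent
We will compute $E_\e$ from approximate solutions as follows.

\begin{lemma}\label{approx}
Let $h^a\in L^2(D)$, $U^a\in H^2_0(D)$ and $R=(q_\e-1)f-q_\e h^a-\Delta U^a$. Then
\[
\Big|E_\e(f,f)-\int_Dq_\e(h^a)^2dx\Big|\le2|\langle R,h^a\rangle|+C\big(\|R\|^2+\|(I-P)h^a\|^2\big).
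\]
\end{lemma}
\begin{proof}
Let $(h,U)$ be the splitting of $(q_\e-1)f$. Put $e=h-h^a$ and $r=(I-P)h^a$. Then $e+r\in\cH$ and $q_\e(e+r)+\Delta(U-U^a)=R+q_\e r$. By \eqref{split},
\[
\|e\|+\|\Delta(U-U^a)\|\le C(\|R\|+\|r\|).
\]
Now expand $\int_Dq_\e(h^a+e)^2$ and use $\langle q_\e e,h^a\rangle=\langle R,h^a\rangle-\langle\Delta(U-U^a),r\rangle$.
\end{proof}

\subsection{The leading term}
\begin{proposition}\label{limit}
Uniformly for $f,g$ in compact subsets of $Z$,
\[
\langle B_\e f,g\rangle=-\e\int_\pD\ell(\nu(x),x/\e)\,fg\,d\sigma+o(\e).
\]
\end{proposition}
\begin{proof}
By Lemmas \ref{cell} and \ref{bound}, density and polarization, we may assume that $f=g\in C^\infty(\overline D)$ is real. By Lemmas \ref{cell} and \ref{moll} and dominated convergence, we may also assume that $q$ is smooth. Two integrations by parts give
\begin{equation}\label{linear}
\int_D(q_\e-1)f^2dx=\e\int_\pD\nu\cdot(\nabla\chi)(x/\e)\,f^2d\sigma+O(\e^2).
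\end{equation}
Expand $\chi$ in its Fourier series. By Lemma \ref{osc}(a) of the Appendix, up to $o(\e)$ we may keep at each boundary point only the modes $k\in\R\nu$. This produces the last term of \eqref{ell}. It remains to show that
\begin{equation}\label{Elimit}
E_\e(f,f)=\e\int_\pD K(\nu,x/\e)f^2d\sigma+o(\e).
\end{equation}

\emph{Step 1: approximate profiles.} Let $\|G\|_*^2=\int_0^\infty\sup_y|G(y,t)|^2dt$ and fix $\eta>0$. We construct smooth functions $H(\nu,y,t)$ and $V(\nu,y,t)$, defined for $\nu\in\R^d$, such that for every unit vector $\nu$
\begin{equation}\label{profiles}
\|H-H_\nu\|_*+\|t^2\cL_\nu H\|_*+\|F_\nu-qH-\cL_\nu V\|_*<\eta .
\end{equation}
Moreover $H$ and its derivatives will decay exponentially in $t$, and $V$ will vanish for $t$ outside a compact subset of $(0,\infty)$, both uniformly in $(\nu,y)$.

First fix $\nu$. The Fourier coefficients $G_k(t)$ of $F_\nu-qH_\nu$ satisfy $\sum_k\|G_k\|_{L^2(\R_+)}<\infty$. By \eqref{Fnu}, \eqref{W} and \eqref{orth}, $G_k$ is orthogonal to $e^{-\lambda_kt}$ if $\mu_k>0$. So for every $k$ it is orthogonal to all $L^2(\R_+)$ solutions of $\cL_k\phi=0$, because there are no nonzero ones when $\mu_k=0$. Hence $G_k$ lies in the closure of $\cL_kC_c^\infty(0,\infty)$. We can therefore achieve \eqref{profiles} at this $\nu$, taking for $H$ a partial sum of $H_\nu$ and for $V$ a finite Fourier sum.

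The map $\nu\mapsto\mu_ke^{-\lambda_kt}$ is continuous into $L^2(\R_+)$, also where $\mu_k=0$. By \eqref{plip}, $\nu\mapsto H_\nu$ is then continuous in $\|\cdot\|_*$. So the same $H,V$ satisfy \eqref{profiles} for nearby unit vectors. A finite partition of unity on the sphere, by functions in $C_c^\infty(\R^d)$, completes the construction.

\emph{Step 2: the approximate solution.} Set
\[
h^a=f\,H(-\nabla\rho,x/\e,\rho/\e),\qquad U^a=\e^2f\,(\psi\chi+V)(-\nabla\rho,x/\e,\rho/\e),
\]
and let $R$ be as in Lemma \ref{approx}. The bounds on $\rho$ and \eqref{cut} give
\[
|h^a|+\delta^2|\Delta h^a|\le C_\eta e^{-\delta/(C_\eta\e)},\qquad|R|\le C_\eta e^{-\delta/(C_\eta\e)}+C\e .
\]
Use a partition of unity near $\pD$ subordinate to charts in which $D$ lies above a Lipschitz graph, with vertical unit vector $\mathbf e$. In a chart write $x=x_0+\e r\mathbf e$ with $x_0\in\pD$, and put $t=-r\,\mathbf e\cdot\nu(x_0)$. Then $dx=\e\,dt\,d\sigma(x_0)$. By \eqref{blowup}, for almost every $x_0$ and each fixed $t>0$, the values of $h^a$, $\delta^2\Delta h^a$ and $R$ at $x$ differ by $o(1)$ from
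\[
f(x_0)H,\qquad f(x_0)\,t^2\cL_\nu H,\qquad f(x_0)(F_\nu-qH-\cL_\nu V),
\]
evaluated at $(\nu(x_0),x/\e,t)$. Dominated convergence and \eqref{profiles} give
\[
\limsup_{\e\to0}\e^{-1}\big(\|R\|^2+\|\delta^2\Delta h^a\|^2\big)\le C\eta^2,\qquad\limsup_{\e\to0}\e^{-1}\|h^a\|^2\le C,
\]
with $C$ independent of $\eta\le1$. Testing against $\Delta U$, $U\in C_c^\infty(D)$, and using Hardy's inequality, we also have $\|(I-P)h^a\|\le C\|\delta^2\Delta h^a\|$.

Finally, write $qH^2=\sum_ke^{ik\cdot y}a_k(\nu,t)$. Up to $o(1)$, the contribution of the mode $k$ to $\e^{-1}\int_Dq_\e(h^a)^2$ in a chart is the integral, against the cutoff function of the chart, of
\[
f(x_0)^2e^{ik\cdot x_0/\e}\int_0^\infty e^{irk\cdot\mathbf e}a_k(\nu(x_0),t)\,dt .
\]
By Lemma \ref{osc}(a) only the points with $k\in\R\nu(x_0)$ matter, and there $rk\cdot\mathbf e=-tk\cdot\nu$. Summing the uniformly convergent series, we find
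\[
\e^{-1}\int_Dq_\e(h^a)^2dx=\int_\pD\cM_{\nu,x/\e}[qH^2]f^2d\sigma+o(1).
\]
By \eqref{profiles} and Lemma \ref{profile}, $|\cM_{\nu,z}[qH^2]-K(\nu,z)|\le C\eta$. We apply Lemma \ref{approx}, let $\e\to0$, and then let $\eta\to0$. This proves \eqref{Elimit}.
\end{proof}

\section{Transmission eigenvalue expansions}
Let $\tau_0\in\mathbb C\setminus\{0\}$ be a transmission eigenvalue for the constant index $\bar n$, of algebraic multiplicity $m$. Let $(w_i,v_i)$, $1\le i\le N$, be a basis of its eigenspace, and define the $N\times N$ matrix
\[
\Gamma_{ij}=\int_D(\bar nw_iw_j-v_iv_j)\,dx .
\]
We first make a reduction of Lyapunov--Schmidt type.

\begin{proposition}\label{reduce}
On a small closed disc about $\tau_0$ there are analytic $Z$-valued functions $w_i(\tau)$ with $w_i(\tau_0)=w_i$ and, for small $\e\ge0$, analytic symmetric $N\times N$ matrices $M_\e(\tau)$, with the following properties. The transmission eigenvalues for $n_\e$ in the disc are the zeros of $\det M_\e$, with multiplicities. We have $M_0(\tau_0)=0$ and $M_0'(\tau_0)=\Gamma/\tau_0$. Uniformly in $\tau$,
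\begin{equation}\label{Mexp}
M_\e(\tau)_{ij}=M_0(\tau)_{ij}+c\,\langle B_\e w_i(\tau),w_j(\tau)\rangle+o(\e).
\end{equation}
The matrix $M_0$ and the functions $w_i(\tau)$ depend on $n$ only through $\bar n$.

If $\pD$ is $C^\infty$, then the $w_i(\tau)$ are analytic with values in $C^\infty(\overline D)$, and the error in \eqref{Mexp} is at most $C\e^2\|q-1\|_\infty^2$. Here $C$ depends on $q$ only through $q_\pm$.
\end{proposition}
\begin{proof}
\emph{Step 1: the matrices.} Put $u_i=(w_i-v_i)/\tau_0$. A function in $H^2_0(D)$ which solves a Helmholtz equation with constant coefficient is zero, as one sees by extending it by zero and taking the Fourier transform. So the $w_i$ are linearly independent, and we can choose $\varphi_i\in C_c^\infty(D)$ with $\langle\varphi_i,w_j\rangle=\delta_{ij}$.

Let $\hat\bA_\e(\tau)$ be obtained by adding $\sum_i\langle w,\varphi_i\rangle\langle w',\varphi_i\rangle$ to \eqref{form}. If $\hat\bA_0(\tau_0)(u,w)=0$, testing with $(u_j,w_j)$ gives $\langle w,\varphi_j\rangle=0$ for all $j$. Then $(u,w)$ is in the kernel of $\bA_0(\tau_0)$, and so it vanishes. Since the index is zero, $\hat\bA_0(\tau)$ is invertible near $\tau_0$.

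Whenever $\hat\bA_\e(\tau)$ is invertible, let $\bG_\e(\tau)F$ be the $w$ component of $\hat\bA_\e(\tau)^{-1}(0,F)$. This operator is symmetric on $L^2(D)$. Define
\[
M_\e(\tau)_{ij}=\delta_{ij}-\langle\bG_\e(\tau)\varphi_i,\varphi_j\rangle,\qquad w_i(\tau)=\bG_0(\tau)\varphi_i .
\]
The operator $\hat\bA_\e^{-1}\bA_\e$ is a finite rank perturbation of the identity with determinant $\det M_\e$. This identifies the eigenvalues and their multiplicities. Since $\hat\bA_0(\tau_0)(u_i,w_i)=(0,\varphi_i)$, we have $w_i(\tau_0)=w_i$ and $M_0(\tau_0)=0$. Differentiating the inverse, we see that $M_0'(\tau_0)_{ij}$ is the $\tau$ derivative of \eqref{form} evaluated at the two eigenvectors:
\[
M_0'(\tau_0)_{ij}=\int_D\big[w_iu_j+w_ju_i-u_j(\Delta+2\tau_0)u_i\big]=\int_D(\bar nw_iu_j+v_ju_i)=\Gamma_{ij}/\tau_0 .
\]
In the last step we used $c\langle w_i,v_j\rangle=-\langle(\Delta+\tau_0)u_i,v_j\rangle=0$.

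\emph{Step 2: regularity.} We claim that $\cC(\tau)=c\,\bG_0(\tau)-P$ is an analytic family of compact operators from $L^2(D)$ to $Z$. Let $(u,w)=\hat\bA_0(\tau)^{-1}(0,F)$ and write $F=PF+\Delta U$ with $U\in H^2_0(D)$. The equations for $(u,w)$ are
\begin{equation}\label{boot}
cw-PF=\Delta(U-u)-\tau u-\sum_i\langle w,\varphi_i\rangle\varphi_i,\qquad\Delta w=-\tau w+\tau(\Delta+\tau)u .
\end{equation}
Applying $\Delta$ to the first one gives $\|\Delta^2(U-u)\|\le C\|F\|$. The claim follows from Lemma \ref{trace} of the Appendix. For $F=\varphi_i$ we have $\Delta^2U=\Delta\varphi_i$, so the same lemma gives $P\varphi_i\in Z$. Hence $w_i(\tau)\in Z$.

If $\pD$ is smooth, elliptic regularity for $\Delta^2$ shows that $\cC$ maps $L^2(D)$ to $H^2(D)$. Iterating \eqref{boot} with $F=\varphi_i$ gives $w_i(\tau)\in C^\infty(\overline D)$.

\emph{Step 3: the expansion.} By \eqref{split}, the inverse of $I+P(q_\e-1)$ is $S_\e f=f-h_\e[f]$. Therefore
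\[
\big(I+\bG_0(n_\e-\bar n)\big)S_\e=I+\cC B_\e .
\]
Since $\cC$ is compact on $L^2(D)$ and $B_\e\to0$ weakly, $\cC B_\e\cC\to0$ in norm. So $(\cC B_\e)^2\to0$, and $I+\cC B_\e$ has a uniformly bounded inverse for small $\e$. It follows that $\hat\bA_\e$ is invertible, with $\bG_\e=(I+\bG_0(n_\e-\bar n))^{-1}\bG_0$, and that
\begin{equation}\label{exact}
(M_\e-M_0)_{ij}=c\,\langle B_\e f_\e,w_j(\tau)\rangle,\qquad f_\e=(I+\cC B_\e)^{-1}w_i(\tau).
\end{equation}
Now $f_\e-w_i(\tau)=-(I+\cC B_\e)^{-1}\cC B_\e w_i(\tau)$ tends to zero in $L^2(D)$. Thus $B_\e f_\e\to0$ weakly, and by Step 2, $f_\e-w_i(\tau)=-\cC B_\e f_\e$ tends to zero in $Z$. These limits are uniform in $\tau$, because $\cC(\tau)$ and $w_i(\tau)$ are norm continuous. Lemma \ref{bound} now gives \eqref{Mexp}.

If $\pD$ is smooth, then by symmetry $\cC$ also maps $H^2(D)^*$ to $L^2(D)$, and by interpolation it maps $H^1(D)^*$ to $H^1(D)$. By Lemma \ref{bound}, the norm of $B_\e:H^1(D)\to H^1(D)^*$ is at most $C\e\|q-1\|_\infty$. A Neumann series in \eqref{exact} gives the last assertion.
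\end{proof}

\noindent
To state the expansions, put
\[
(L_\e)_{ij}=\int_\pD\ell(\nu(x),x/\e)\,w_iw_j\,d\sigma,\qquad
\varrho=\operatorname*{Res}_{\tau=\tau_0}\sum_{i,j}\big(M_0(\tau)^{-1}\big)_{ij}\,w_i(\tau)w_j(\tau).
\]
The function $\varrho$ is a finite sum of products of elements of $Z$, and it is determined by the homogenized problem. By Proposition \ref{reduce}, $m=N$ if and only if $\Gamma$ is invertible. We then call $\tau_0$ \emph{semisimple}, and in this case $\varrho=\tau_0\sum_{i,j}(\Gamma^{-1})_{ij}w_iw_j$.

\begin{theorem}\label{main}
Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $n\in L^\infty(Y)$ be a refractive index with $n-1$ uniformly of one sign. Let $\tau_0\in\mathbb C\setminus\{0\}$ be a homogenized transmission eigenvalue of algebraic multiplicity $m$. Then exactly $m$ transmission eigenvalues $\tau_{\e,1},\dots,\tau_{\e,m}$ for $n(x/\e)$ converge to $\tau_0$, and
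\begin{equation}\label{sum}
\sum_{j=1}^m(\tau_{\e,j}-\tau_0)=\e(\bar n-1)\int_\pD\ell(\nu(x),x/\e)\,\varrho\,d\sigma+o(\e),
\end{equation}
where $\ell$ is given by \eqref{ell}. If $\tau_0$ is semisimple, then after relabelling
\begin{equation}\label{each}
\tau_{\e,j}=\tau_0+\e\,\tau^{(1)}_{j}+o(\e),
\end{equation}
where the $\tau^{(1)}_j$ are the eigenvalues of $\tau_0(\bar n-1)\Gamma^{-1}L_\e$. In particular, for a simple eigenvalue the denominator in \eqref{simple} is nonzero, and \eqref{simple} holds.

If $\nu(x)$ is irrational for almost every $x\in\pD$, for example if $D$ is strictly convex or $\pD$ is real analytic, then $\ell(\nu,x/\e)=\ell(\nu)$ almost everywhere and all these first order coefficients are independent of $\e$.
\end{theorem}
\begin{proof}
Shrink the disc so that $\tau_0$ is the only zero of $\det M_0$ in it. Since $M_\e-M_0=O(\e)$, Hurwitz's theorem gives the $m$ eigenvalues. The argument principle and an integration by parts on the boundary circle give
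\begin{equation}\label{contour}
\begin{split}
\sum_j(\tau_{\e,j}-\tau_0)&=-\frac1{2\pi i}\oint\log\det(M_0^{-1}M_\e)\,d\tau\\
&=-\frac1{2\pi i}\oint\operatorname{tr}\big(M_0^{-1}(M_\e-M_0)\big)d\tau+O\big(\sup|M_\e-M_0|^2\big).
\end{split}
\end{equation}
Propositions \ref{limit} and \ref{reduce} turn this into \eqref{sum}. If $\Gamma$ is invertible, the same propositions give, locally uniformly in $s\in\mathbb C$,
\begin{equation}\label{scaled}
\e^{-1}\tau_0\Gamma^{-1}M_\e(\tau_0+\e s)=sI-c\,\tau_0\Gamma^{-1}L_\e+o(1).
\end{equation}
The matrices $L_\e$ are bounded. Hurwitz's theorem, applied along subsequences on which they converge, proves \eqref{each}. The last assertion follows from Lemma \ref{cell}. In the two examples, each of the countably many rational directions is the normal only on a null subset of $\pD$.
\end{proof}

\begin{remark}
Suppose that a flat face of $D$ lies in the plane $\{x\cdot\mathbf e=a\}$, where $\mathbf e\in\mathbb Z^d$ is primitive. On this face $\ell(\nu,x/\e)$ is constant, and its value is a continuous function of $a/\e$ modulo one. So for a polyhedron the first order coefficients converge along every sequence on which these finitely many phases converge. This is the analogue in higher dimensions of the dependence on the cutoff found in \cite{CM}. The term $K$ has no counterpart for $d=1$, where there are no decaying harmonic functions.
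\end{remark}

\begin{remark}
For smooth $D$ and simple $\tau_0$, Proposition \ref{reduce} also gives an expansion with an $\e$-dependent coefficient, of the kind considered in \cite{CM}:
\[
\tau_\e=\tau_0-\tau_0(\bar n-1)\frac{\langle B_\e w,w\rangle}{\int_D(\bar nw^2-v^2)\,dx}+O(\e^2).
\]
We have not used the coefficient printed in \cite[Theorem 2]{CM}, and we do not claim that it agrees with ours. There the perturbation of the solution operator is paired in $L^2(D)$ with the eigenfunction $\phi=w-v$. That operator is not self-adjoint, and first order perturbation theory calls for its adjoint eigenfunction, which is $\Delta\phi$. The symmetric form \eqref{form} avoids this issue.
\end{remark}

\section{The uniformly convex case}
In this section $D$ is convex, and $\pD$ is $C^\infty$ with positive principal curvatures. The normal is then irrational almost everywhere, and we write $L$ for $L_\e$. Set
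\[
\omega=\e^{3/2}\quad\text{if }d=2,\qquad\omega=\e^2\quad\text{if }d\ge3 .
\]

\begin{proposition}\label{rate}
There are $J$ and $C$, depending only on $D$ and $q_\pm$, such that for $q\in C^\infty(Y)$ and $f\in C^2(\overline D)$
\[
\Big|E_\e(f,f)-\e\int_\pD\ell(\nu)f^2d\sigma\Big|\le C\mathcal N^2\omega,\qquad\mathcal N=\|q-1\|_{C^J}\|q\|^J_{C^J}\|f\|_{C^2}.
\]
\end{proposition}
\begin{proof}
By \eqref{Zest} and \eqref{twosided} we may assume that $\e$ is small. In a collar $\{\delta<\delta_0\}$ write $x=x'-\delta\,\nu(x')$ with $x'\in\pD$, and put $t=\delta/\e$. Functions of $x'$, such as $\nu,\mu_k,\lambda_k,p_k$, are extended as constants along the normals. Let $\kappa(\delta)$ be a smooth cutoff which is supported in the collar and equals one near $\pD$. We apply Lemma \ref{approx} with
\[
h^a=\kappa\,f(x')\,H_{\nu(x')}(x/\e,t).
\]
We estimate one Fourier term at a time, allowing constants to grow polynomially in its indices. By \eqref{plip} the amplitudes decrease rapidly in the Lipschitz norm, so the estimates can be summed.

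For given indices $k,l$, let $\mu=\min(1,\mu_k,\mu_l)$ and $\zeta=\psi(\mu_k/\sqrt\e)\,\psi(\mu_l/\sqrt\e)$. In both definitions an index equal to zero is omitted. The Gauss map is a diffeomorphism, so $\sigma(\{\mu\le r\})\le Cr^{d-1}$. Hence
\begin{equation}\label{measure}
\e\,\sigma(\{\mu\le2\sqrt\e\})+\e^2\int_{\{\mu\ge\sqrt\e\}}\mu^{-1}d\sigma\le C\omega .
\end{equation}
We measure errors by
\[
[R]=\omega^{-1/2}\|R\|+\e\,\omega^{-1}\int_\pD\ \sup_{0<r<\delta_0}|R(x'-r\nu)|\,d\sigma(x').
\]
By \eqref{measure}, $[R_i]\le C$ for each of the functions
\[
R_1=\e,\qquad R_2=1_{\{\mu\ge\sqrt\e\}}\,\e\mu^{-1}e^{-\mu t/4},\qquad
R_3=1_{\{\mu\le2\sqrt\e\}}\big(\mu_ke^{-\mu_kt}+\mu_le^{-\mu_lt}+e^{-t}\big),
\]
the last two being restricted to the collar. For $R_2$ we use $\|R_2\|^2\le C\e^3\int_{\{\mu\ge\sqrt\e\}}\mu^{-3}d\sigma$ and $\e\le\mu^2$.

\emph{Step 1: the residual.} A direct calculation gives
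\begin{equation}\label{first}
(q_\e-1)f-q_\e h^a-\Delta\big(\e^2\psi(t)\chi_\e f\big)=\kappa\,f(x')\,(F_\nu-qH_\nu)(x/\e,t)+O(\mathcal N\e).
\end{equation}
For $k\ne l$, the solution of $\cL_ku_{kl}=\phi_{kl}$ with zero Cauchy data at $t=0$ is
\[
u_{kl}(t)=\int_0^te^{-\lambda_k(t-s)}\,\frac{e^{-\lambda_ks}-e^{-\lambda_ls}}{\lambda_l+\bar\lambda_k}\,ds .
\]
When one index is zero it has a polynomial part, which we cut off. For $k,l\ne0$ put
\begin{align*}
V_{kl}&=\mu_lu_{kl},\\
V_{k0}&=u_{k0}+|k|^{-2}\psi=|k|^{-2}\big((1+\lambda_kt)e^{-\lambda_kt}-1+\psi\big),\\
V_{0l}&=\mu_l\big(u_{0l}-\lambda_l^{-2}(\lambda_lt-1)\psi\big)=\mu_l\lambda_l^{-2}\big(e^{-\lambda_lt}+(1-\psi)(\lambda_lt-1)\big).
\end{align*}
The Fourier coefficients of $\chi$ are $-q_k/|k|^2$. So \eqref{Fnu} and \eqref{W} give
\begin{equation}\label{modes}
f(x')(F_\nu-qH_\nu)=\partial_t^2\big((b_0+b_1t)\psi\big)+\sum_{k\ne l}a_{kl}\,e^{ik\cdot y}\cL_kV_{kl},
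\end{equation}
where, with $p_0=-1$,
\[
a_{kl}=-fq_{k-l}p_l,\qquad b_0=f\sum_{l\neq0}q_{-l}g_l\lambda_l^{-2},\qquad b_1=-f\sum_{l\neq0}q_{-l}g_l\lambda_l^{-1}
\]
are Lipschitz functions on $\pD$.

Each $V=V_{kl}$ has zero Cauchy data at $t=0$. Where $\mu>0$ it satisfies, for $j=0,1,2$,
\begin{equation}\label{Vest}
\begin{gathered}
|V|\le Ct,\qquad|\cL_kV|\le C\big(\mu_ke^{-\mu_kt}+\mu_le^{-\mu_lt}+e^{-t}\big),\\
|\partial_tV|\le C\mu^{-1}e^{-\mu t/4},\qquad|\nabla_x^jV|\le C\mu^{-j}(\mu_k+\mu)^{-1}e^{-\mu t/4}.
\end{gathered}
\end{equation}
Here $\nabla_x$ is taken at fixed $t$. To check these bounds, note that the first derivatives of $\lambda_k,\lambda_l$ are $O(1)$ and their second derivatives are $O(1/\mu)$. Hence each $x$ derivative costs at most a factor $C(t+1/\mu)$. If $k,l\ne0$, the bounds then follow from \eqref{denom} and
\[
\int_0^te^{-\mu_k(t-s)}e^{-\mu s}ds\le2\mu_k^{-1}e^{-\mu t/2}.
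\]
If one index is zero, they follow from the explicit formulas. Since $|\nabla^j\zeta|\le C\mu^{-j}$, the bounds \eqref{Vest} also hold for $\zeta V$, which is supported in $\{\mu\ge\sqrt\e\}$.

A Lipschitz function $a$ on $\pD$ has a Whitney extension $\tilde a\in C^\infty(D)$ such that $\delta^{-1}|\tilde a-a(x')|$, $|\nabla\tilde a|$ and $\delta|\nabla^2\tilde a|$ are bounded by $C\|a\|_{C^{0,1}}$; see \cite[Chapter VI]{St}. For any $\Phi(x,t)$,
\begin{equation}\label{chain}
\Delta\big(\e^2e^{ik\cdot x/\e}\Phi(x,\delta/\e)\big)=e^{ik\cdot x/\e}\Big(\cL_k\Phi+2\e(ik-\nu\partial_t)\cdot\nabla_x\Phi+\e(\Delta\delta)\partial_t\Phi+\e^2\Delta_x\Phi\Big).
\end{equation}
Take $\Phi=\kappa\,\tilde a_{kl}\,\zeta V$. The function being differentiated then lies in $H^2_0(D)$. The vector $\nabla_x(\zeta V)$ is orthogonal to $\nu$, so
\[
|(ik-\nu\partial_t)\cdot\nabla_x(\zeta V)|\le\mu_k|\nabla_x(\zeta V)|.
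\]
Also $\e^2\delta^{-1}|V|\le C\e$, and $\e\le\mu^2$ on the support of $\zeta$. By \eqref{Vest}, the last three terms in \eqref{chain} are therefore bounded by $C\|a_{kl}\|_{C^{0,1}}(R_1+R_2)$. Since $\delta|\cL_kV|\le C\e$, the first term differs from $\kappa\,a_{kl}\cL_kV$ by at most $C\|a_{kl}\|_{C^{0,1}}(R_1+R_3)$.

For the first term of \eqref{modes} take $k=0$ and $\Phi=\kappa(\tilde b_0+\tilde b_1t)\psi$. Then $\partial_t\Phi$ and $\partial_t\nabla_x\Phi$ are $O(\mathcal N)$, and $\Delta_x\Phi=O(\mathcal Nt/\delta)$. So \eqref{chain} equals $\kappa\,\partial_t^2((b_0+b_1t)\psi)+O(\mathcal N\e)$.

Adding all these functions to $\e^2\psi\chi_\e f$ and using \eqref{first}, we obtain $U^a\in H^2_0(D)$ whose residual satisfies $[R]\le C\mathcal N$. Since $g_k=\mu_kp_k$, the integral of $|h^a|$ along each normal is at most $C\mathcal N\e$. Thus
\begin{equation}\label{res}
\|R\|^2+|\langle R,h^a\rangle|\le C\mathcal N^2\omega .
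\end{equation}

\emph{Step 2: the distance from $h^a$ to $\cH$.} Consider a term $\kappa\,a(x')\mu_ke^{ik\cdot x/\e-\lambda_kt}$ of $h^a$, normalized so that $\|a\|_{C^{0,1}}\le1$. Take $l=0$ in the definitions of $\mu$ and $\zeta$. Up to an error bounded by $CR_3$, this term equals
\[
\Psi=e^{ik\cdot x/\e}\Phi(x,\delta/\e),\qquad\Phi=\kappa\,a\,\zeta\mu_ke^{-\lambda_kt}.
\]
The vector $\xi=ik+\lambda_k\nu$ satisfies $\xi\cdot\xi=0$ and $|\xi|=\sqrt2\mu_k$. Hence
\[
\nabla\Psi=\e^{-1}\xi\Psi+e^{ik\cdot x/\e}\nabla_x\Phi,\qquad\nabla\cdot(\xi\Psi)=e^{ik\cdot x/\e}\nabla_x\cdot(\xi\Phi),
\]
with $|\nabla_x\Phi|\le Ce^{-\mu_kt/2}$ and $|\nabla_x\cdot(\xi\Phi)|\le C\mu_ke^{-\mu_kt/2}$. For $U\in C_c^\infty(D)$, integration by parts gives
\[
|\langle\Psi,\Delta U\rangle|\le\int_D\Big(|\nabla_x\Phi||\nabla U|+\e^{-1}|\nabla_x\cdot(\xi\Phi)||U|\Big)\le C\int_DR_2\Big(\frac{|\nabla U|}\delta+\frac{|U|}{\delta^2}\Big).
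\]
By Hardy's inequality, $\|(I-P)\Psi\|\le C\|R_2\|$. After summation,
\begin{equation}\label{dist}
\|(I-P)h^a\|^2\le C\mathcal N^2\omega .
\end{equation}

\emph{Step 3: the energy of $h^a$.} Expand $q_\e(h^a)^2$ and integrate along the normals. The product of $\kappa^2$ and the Jacobian, extended by zero beyond the collar, is $1+O(\e t)$. Moreover $\mu_k\mu_l\int_0^\infty te^{-(\mu_k+\mu_l)t}dt\le1$. Therefore
\[
\int_Dq_\e(h^a)^2dx=\e\sum_{j}\sum_{k,l\ne0}q_j\int_\pD f^2p_kp_l\,\frac{\mu_k\mu_l}{\mu_k+\mu_l+ij\cdot\nu}\,e^{i(j+k+l)\cdot x/\e}\,d\sigma+O(\mathcal N^2\e^2).
\]
By Lemma \ref{profile}, the terms with $j+k+l=0$ add up to $\e\int_\pD\ell(\nu)f^2d\sigma$. The function $ab/(a+b+is)$ has a bounded gradient on $\{a,b>0,\ s\in\R\}$, so all the amplitudes are Lipschitz on $\pD$. By Lemma \ref{osc}(b), the remaining terms contribute $O(\mathcal N^2\omega)$ if $J$ is large enough. Together with \eqref{res}, \eqref{dist} and Lemma \ref{approx}, this completes the proof.
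\end{proof}

\noindent
We also need Rellich's identity. If $\Delta w+\lambda w=0$, then
\[
\nabla\cdot\Big(2(x\cdot\nabla w)\nabla w-(\nabla w\cdot\nabla w)\,x+(d-2)w\nabla w+\lambda w^2x\Big)=2\lambda w^2 .
\]
Apply this to the homogenized eigenfunctions $w$ and $v$, which are smooth and have the same values and gradients on $\pD$. Integrating, subtracting and polarizing, we get
\begin{equation}\label{rellich}
2\Gamma_{ij}=c\int_\pD(x\cdot\nu)\,w_iw_j\,d\sigma .
\end{equation}

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, assume that $D$ is convex and that $\pD$ is $C^\infty$ with positive principal curvatures.
\begin{enumerate}
\item[(a)] If $n\in C^\infty(Y)$, the remainder in \eqref{sum} is $O(\e^{3/2})$ for $d=2$ and $O(\e^2)$ for $d\ge3$. The same holds in \eqref{each} if $\tau_0$ is semisimple and $\Gamma^{-1}L$ is diagonalizable. In particular it holds in \eqref{simple}.
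\item[(b)] If $n$ is only bounded, the remainders in (a) are $O(\e^{1+\alpha})$ for some $\alpha>0$ depending on $D$ and $q_\pm$.
\item[(c)] Let $d=2$ or $3$. For every such $D$, every positive $\bar n\ne1$ and every semisimple $\tau_0$, there is an admissible trigonometric polynomial $n$ with mean $\bar n$ for which the remainder in \eqref{sum} is not $o(\e^{(d+1)/2})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemma \ref{osc}(b), the integral \eqref{linear} is $O(\omega)$. So Proposition \ref{rate} and polarization show that the error in Proposition \ref{limit} is $O(\omega)$, for $f,g$ bounded in $C^2(\overline D)$. By Proposition \ref{reduce} and \eqref{contour}, the same is true in \eqref{sum}. Likewise the error in \eqref{scaled} is $O(\omega/\e)$. The resolvent of a diagonalizable matrix is bounded by a constant times the inverse distance to its spectrum. So any bounded $s$ at which the matrix \eqref{scaled} is singular lies within $O(\omega/\e)$ of an eigenvalue of $c\,\tau_0\Gamma^{-1}L$. This gives the rate in \eqref{each}.

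(b) Divide the estimate of Lemma \ref{moll} by $\e$ and let $\e\to0$. By Proposition \ref{limit}, this gives $|\int_\pD(\ell-\ell^\eta)f^2d\sigma|\le C\eta^\gamma\|f\|_{C^2}^2$. The constants in Proposition \ref{rate} and in the bound for \eqref{linear}, applied to $q^\eta$, grow at most like a fixed power $\eta^{-A}$. The error in Proposition \ref{limit} is therefore at most $C(\e\eta^\gamma+\eta^{-A}\e^{3/2})$. Take $\eta=\e^{1/(2A+2\gamma)}$ and conclude as in (a).

(c) By \eqref{rellich}, $c\int_\pD(x\cdot\nu)\varrho\,d\sigma=2m\tau_0\ne0$. Rational normals are dense, so there is $k\in2\pi\mathbb Z^d\setminus\{0\}$ with $\varrho(x_+)\ne0$, where $x_\pm$ are the boundary points with normals $\pm k/|k|$. We integrate by parts twice, and use Lemma \ref{osc}(a) and stationary phase \cite[Section 7.7]{Ho}. Since $d\le3$, we obtain
\begin{align*}
\int_D\varrho\,e^{ik\cdot x/\e}dx&=\frac{\e}{i|k|^2}\int_\pD(k\cdot\nu)\varrho\,e^{ik\cdot x/\e}d\sigma+o(\e^2)\\
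&=\omega\big(A_+e^{ik\cdot x_+/\e}+A_-e^{ik\cdot x_-/\e}+o(1)\big),
\end{align*}
where $\omega=\e^{(d+1)/2}$ and $A_+\ne0$. Because $k\cdot x_+\ne k\cdot x_-$, at least one of the functions $b(y)=\cos k\cdot y$ and $b(y)=\sin k\cdot y$ satisfies
\[
\limsup_{\e\to0}\ \omega^{-1}\Big|\int_Db_\e\varrho\,dx\Big|>0 .
\]
Take $q=1+ab$ and $n=1+cq$, with $a>0$ small. By \eqref{Bform}, \eqref{contour}, Lemma \ref{bound} and Propositions \ref{reduce} and \ref{rate}, the remainder in \eqref{sum} equals
\[
-ca\int_Db_\e\varrho\,dx+O(a^2\omega),
\]
with a constant independent of $a$ and $\e$. For small fixed $a$ this is not $o(\omega)$.
\end{proof}

\begin{corollary}\label{positive}
Let $D$ be as in Theorem \ref{sharp} and let $n$ be nonconstant. Let $\tau_0>0$ be a homogenized transmission eigenvalue such that $\tau_0$ and $\bar n\tau_0$ are not both Dirichlet eigenvalues of $-\Delta$ in $D$. Then $\tau_0$ is semisimple, all the $\tau_{\e,j}$ are real for small $\e$, and \eqref{each} holds with the remainders of Theorem \ref{sharp} and with $\tau_j^{(1)}>0$ for every $j$.
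\end{corollary}
\begin{proof}
Take the $w_i$ and $\varphi_i$ real, and place the origin inside $D$ in \eqref{rellich}. Both components of a nontrivial pair $(w,v)$ are nonzero, by the first observation in the proof of Proposition \ref{reduce}. If $w$ vanished on $\pD$, both would be Dirichlet eigenfunctions. So the traces of the $w_i$ are linearly independent. By \eqref{rellich} and \eqref{twosided}, $\Gamma/c$ and $L$ are positive definite. Hence $c\,\tau_0\Gamma^{-1}L$ is diagonalizable with positive eigenvalues.

Suppose that $M_\e(\tau_{\e,j})\xi=0$ with $|\xi|=1$. The analytic function $\bar\xi^{\,T}M_\e(\tau)\xi$ is real for real $\tau$. Near $\tau_0$ its derivative is close to the real number $\bar\xi^{\,T}\Gamma\xi/\tau_0$, which is bounded away from zero. So near $\tau_0$ its imaginary part vanishes only on the real axis, and $\tau_{\e,j}$ is real.
\end{proof}

\begin{remark}
For a simple eigenvalue, \eqref{rellich} turns the coefficient in \eqref{simple} into
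\[
\tau^{(1)}=2\tau_0\,\frac{\int_\pD\ell(\nu)\,w^2d\sigma}{\int_\pD(x\cdot\nu)\,w^2d\sigma}.
\]
Suppose that $D$ is a ball of radius $r$ and $w$ is radial, and let $\bar\ell$ be the mean of $\ell$ over the unit sphere. Then, to first order, $\tau_\e$ is the corresponding eigenvalue of the homogeneous ball of radius $r-\e\bar\ell$.
\end{remark}

\section{Conclusions}
We have identified the first order term in the transmission eigenvalues of a periodic scatterer with contrast of one sign, in all Lipschitz domains and without regularity of the medium. The microstructure enters this term only through the function $\ell$. By \eqref{twosided}, at irrational normals $\ell$ measures the oscillation of the index, with more weight on the modes which vary along the boundary. For smooth media in smooth uniformly convex domains of dimension two and three we have also found the optimal order of the remainder. For discontinuous media we obtain a power rate, but we have not determined the best exponent. Contrasts which change sign are not covered, since the splitting \eqref{split} uses the positivity of $q$.

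\section{Appendix: Technical Lemmas}
\subsection{Boundary values for the clamped problem}
The following is a form of the known boundary regularity of the biharmonic equation in Lipschitz domains; compare \cite{DKV}. We include the usual proof by a Rellich identity.

\begin{lemma}\label{trace}
For $G\in L^2(D)$ let $U\in H^2_0(D)$ solve $\Delta^2U=G$. Then $\|\Delta U\|_Z\le C\|G\|_{H^{-1}(D)}$. In particular the map $G\mapsto\Delta U$ is compact from $L^2(D)$ to $Z$.
\end{lemma}
\begin{proof}
We may take $G$ real. By \cite[Theorem 1.12]{Ve}, $D$ is exhausted by smooth domains $D_j$ of uniformly bounded Lipschitz character, and there is a smooth vector field $X$ with $X\cdot\nu\ge1$ on every $\partial D_j$. Let $U_j\in H^2_0(D_j)\cap H^4(D_j)$ solve $\Delta^2U_j=G$, and let $f_j\in H^1_0(D_j)$ solve $\Delta f_j=G$. Extended by zero, these are Galerkin approximations. So $U_j\to U$ in $H^2_0(D)$ and $f_j\to f$ in $H^1_0(D)$, where $\Delta f=G$, and their norms are at most $C\|G\|_{H^{-1}(D)}$.

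Multiply the equation for $U_j$ by $X\cdot\nabla U_j\in H^1_0(D_j)$. On $\partial D_j$ we have $\nabla^2U_j=(\Delta U_j)\,\nu\otimes\nu$, so integration by parts gives
\[
\int_{D_j}G\,X\cdot\nabla U_j\,dx=-\frac12\int_{\partial D_j}(X\cdot\nu)(\Delta U_j)^2d\sigma+O\big(\|U_j\|^2_{H^2}\big).
\]
Thus the harmonic function $h_j=\Delta U_j-f_j$ satisfies $\|h_j\|_{L^2(\partial D_j)}\le C\|G\|_{H^{-1}(D)}$. By Dahlberg's theorems in $D_j$, the right side of \eqref{dahl} for $h_j$ obeys the same bound. By Fatou's lemma it does so for the limit $\Delta U-f$ in $D$.
\end{proof}

\subsection{Oscillatory integrals on the boundary}
\begin{lemma}\label{osc}
Let $k\in2\pi\mathbb Z^d\setminus\{0\}$ and $I_\e=\int_\pD a\,e^{ik\cdot x/\e}d\sigma$.
\begin{enumerate}
\item[(a)] If $D$ is Lipschitz and $a\in L^1(\pD)$ vanishes wherever $k\in\R\nu(x)$, then $I_\e\to0$.
\item[(b)] If $D$ is as in Theorem \ref{sharp}, then $|I_\e|\le C\|a\|_{C^{0,1}(\pD)}\,\omega/\e$, with $C$ independent of $k$.
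\end{enumerate}
\end{lemma}
\begin{proof}
(a) The tangential gradient of $k\cdot x$ is nonzero almost everywhere on $\{a\ne0\}$. By the coarea formula, the image of $a\,d\sigma$ under $x\mapsto k\cdot x$ is absolutely continuous. The Riemann--Lebesgue lemma applies.

(b) Let $x_\pm$ be the points with normals $\pm k/|k|$, and let $r=\operatorname{dist}(x,\{x_+,x_-\})$. The distance between $x_+$ and $x_-$ is at least the minimal width of $D$. So there is an affine function, with coefficients bounded by $C\|a\|_\infty$, which agrees with $a$ at $x_\pm$. By stationary phase \cite[Section 7.7]{Ho} its contribution is $O(\|a\|_\infty\e^{(d-1)/2})$, uniformly in $k$. We may therefore assume that $|a|\le r$ and $|\nabla a|\le1$.

Replacing $a$ by $a_1=\psi(r/\sqrt\e)\,a$ changes $I_\e$ by $O(\e^{d/2})$. The tangential part $\mathbf t$ of $k/|k|$ satisfies $|\mathbf t|\simeq r$. One integration by parts on $\pD$ bounds the remaining integral by
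\[
\frac\e{|k|}\int_\pD\Big|\operatorname{div}_\pD\frac{a_1\mathbf t}{|\mathbf t|^2}\Big|\,d\sigma\le C\e\int_{\{r\ge\sqrt\e\}}r^{-1}d\sigma\le C\,\frac\omega\e .\qedhere
\]
\end{proof}

\end{document}
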